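# Exact reduction of interaction order with far fewer extra spins than interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard optimization problems map to Ising Hamiltonians with interactions of order $k\ge3$, while most Ising machines offer only pair couplings. Extra spins can lower the order without changing the free energy, but existing exact transformations spend at least one on every interaction, hence of order $N^k$ for $N$ base spins. We show that $O(N^{\lceil k/2\rceil})$ extra spins suffice, for arbitrary real interactions and any temperature, with finite real couplings and no error. For even $k$ this is optimal up to a constant factor. At third order the count falls from $N^3/6$ to $N^2/4+O(N^{3/2})$, which matches, to leading order, the best known count for methods that preserve only the energy. The construction makes the error of an imperfect constraint independent of the base spins and then cancels it by a telescoping sum. For integer interactions, such as those of $k$-SAT, a slightly larger version can be computed in polynomially many steps. We also reduce the count for conditionally independent extra spins, and show that for $k\ge4$ they cannot reach the general bound.

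## I. Introduction

Constraint satisfaction problems such as $k$-SAT arise in planning, verification and cryptanalysis. Their cost functions are Ising Hamiltonians with interactions of order $k$ [1]. Ising machines, which are built to minimize or sample such Hamiltonians, mostly provide pair couplings [2]. A higher-order problem (PUBO) must then be converted to a pairwise one (QUBO) by adding extra spins, each of which occupies hardware.

Ciobanu, Dahmen, Strachan and Helias [3] require this conversion to preserve the free energy: summing over the extra spins must return the original Boltzmann weights exactly. They achieve this at third order with an inverse star-triangle transformation. It uses one extra spin per three-spin term, and these spins are independent once the base spins are fixed. They indicate an extension to fourth order and leave higher orders open. Across the literature, three obstacles stand between exactness and a small number of spins.

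1) The exact transformations known to us treat the interactions one at a time. Younes [4] uses one extra spin per monomial. Yoshioka, Akagi and Katsura [5] use a number linear in $k$ for each $k$-spin term, and Rrapaj and Roggero [6] give further exact gadgets. A dense Hamiltonian therefore costs of order $N^k$ spins.

2) Transformations that share extra spins are not exact. Rosenberg's substitution [7] needs at most $\lfloor(N-1)^2/4\rfloor$ spins at third order [8]. The pairwise covers of Anthony, Boros, Crama and Gruber [9] need $O(N^{\lceil k/2\rceil})$, and Montúfar and Rauh [10] use $O(N^{k-1})$ conditionally independent spins. These methods preserve the energy minimized over the extra spins, or the weights in the limit of infinite couplings. The universality results of Refs. [11, 12] are likewise approximate at finite coupling.

3) The remaining error is hard to tune away. A fixed-point argument can make an approximation exact when there is an adjustable parameter for every configuration, as Smirnov [13] showed for belief networks. A shared spin with a finite penalty, however, generates small interactions of all orders up to $N$, and only polynomially many couplings are available to cancel them.

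This work removes the conflict between sharing and exactness. We enforce all constraints together, through a single chain of spins, in such a way that the resulting error is the same for every state of the base spins. The error is then one number rather than a function, and it can be cancelled. This gives $O(N^{\lceil k/2\rceil})$ extra spins at every order (Sec. III) and $N^2/4+O(N^{3/2})$ at third order (Sec. IV). The extra spins of these constructions interact with each other. Section V treats the conditionally independent case, and Sec. VI gives an efficiently computable version and lower bounds.

All results concern the equilibrium distribution and the number of spins. We make no claim about relaxation times.

## II. Ising mapping of the cost function

We use bits $x_i=(1+s_i)/2$ in place of spins $s_i=\pm1$, which does not change the order of a Hamiltonian. With $x_A=\prod_{i\in A}x_i$, a Hamiltonian of order $k$ on $N$ base spins reads

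$$H^P(x)=\sum_{|A|\le k}L_A\,x_A .\tag{1}$$

The number of violated clauses of a $k$-SAT formula has this form with integer $L_A$. Unless stated otherwise, $k\ge3$ is fixed and the constants in $O(\cdot)$ depend only on $k$.

Following Ref. [3], an *exact quadratization* at inverse temperature $\beta>0$ is a quadratic polynomial $H^Q$ with finite real coefficients such that

$$e^{-\beta H^P(x)}=\sum_{y\in\{0,1\}^{N_e}}e^{-\beta H^Q(x,y)}\qquad\text{for all }x.\tag{2}$$

The $N_e$ extra spins are *conditionally independent* if $H^Q$ does not couple them to each other.

For any strictly positive function $F$ of bits, let $\operatorname{cost}(F)$ be the least number of extra spins in a representation $F(x)=\sum_y e^{Q(x,y)}$ with $Q$ quadratic. Three rules follow from the definition:

- The exponential of a quadratic polynomial costs nothing, and the cost of a product is at most the sum of the costs.
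- Summing $F$ over $r$ of its arguments adds at most $r$ to the cost.
- Fixing or identifying arguments does not increase the cost.

Our basic gadget is due to Younes [4]. Appendix A recalls its proof.

**Lemma 1.** *A strictly positive function of $r$ bits can be represented with at most $2^r$ conditionally independent extra spins.*

## III. Transformation to a QUBO problem

**Theorem 1.** *Every Hamiltonian (1) with real couplings has, at every $\beta>0$, an exact quadratization with $N_e=O(N^{\lceil k/2\rceil})$.*

*More generally, consider a Boolean circuit of fan-in two with $n$ inputs and gates in total. If $E(x)$ is a real quadratic polynomial in the inputs and gate values, then $\operatorname{cost}(e^{E})=O(n)$.*

The construction has three steps.

### A. Enforcing many constraints at once

A *constraint* is a $\{0,1\}$-valued function $\chi$ of the bits. It is *local* if it involves at most three of them. Separate penalties would give the weight $\prod_t(\epsilon+\chi_t)$, which depends on how many constraints fail. We need instead the weight $\epsilon+\prod_t\chi_t$, which treats all failures alike. A two-state Markov chain with resets produces it.

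**Lemma 2.** *Let $\chi_1,\dots,\chi_S$ be constraints and $\epsilon>0$. Define $\rho\in(0,1)$ by $\rho/(1-\rho)=2^{-S}\epsilon$. Put $\pi(1)=\rho$, $\pi(0)=1-\rho$ and*

$$W_\chi(\tau,\tau')=\frac{\chi}{2}\,\mathbf 1[\tau=\tau']+\Big(1-\frac{\chi}{2}\Big)\pi(\tau')>0 .\tag{3}$$

*Then, with $\tau_0=\tau_S=1$,*

$$\epsilon+\prod_{t=1}^S\chi_t=\frac{2^S}{1-\rho}\sum_{\tau_1,\dots,\tau_{S-1}\in\{0,1\}}\ \prod_{t=1}^S W_{\chi_t}(\tau_{t-1},\tau_t).\tag{4}$$

*Proof.* The matrix $\Pi(\tau,\tau')=\pi(\tau')$ satisfies $\Pi^2=\Pi$, and $W_\chi=\Pi+\frac\chi2(I-\Pi)$. Hence

$$\prod_tW_{\chi_t}=\Pi+2^{-S}\Big(\prod_t\chi_t\Big)(I-\Pi).$$

Its entry at $\tau=\tau'=1$ is $\rho+2^{-S}(1-\rho)\prod_t\chi_t$, which gives Eq. (4). ∎

### B. Making the error a constant

A *network* on $x$ is a nonnegative function of the form

$$\Phi(x)=\sum_{z\in\{0,1\}^p}e^{Q(z)}\prod_{t=1}^S\chi_t(x,z),\tag{5}$$

where $Q$ is a quadratic polynomial in the *witness bits* $z$ alone. The base spins enter only through the constraints. The couplings within $Q$ may be dense and arbitrary.

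**Lemma 3.** *If all constraints in Eq. (5) are local, then $\operatorname{cost}(1+\Phi)\le p+33S$.*

*Proof.* The sum $Z_0=\sum_z e^{Q(z)}$ does not depend on $x$. With $\epsilon=1/Z_0$,

$$\sum_z e^{Q(z)}\Big(\epsilon+\prod_t\chi_t(x,z)\Big)=1+\Phi(x).\tag{6}$$

Insert Eq. (4). Each factor $W_{\chi_t}$ is a positive function of at most five bits, so it costs at most $32$ by Lemma 1. The sums over $z$ and $\tau$ add $p+S-1$ spins. ∎

### C. Cancelling the constant

It remains to write the desired weight *minus one* as a network. All terms of a network are nonnegative, so the subtraction cannot be done directly.

**Lemma 4.** *Let $E(u,v)=\sum_{i\le n}\sum_{j\le n'}c_{ij}u_iv_j$ with real $c_{ij}$. There is a constant $\Gamma>0$ such that $e^{\Gamma+E}-1$ is a network on $(u,v)$ with $O(n+n')$ witness bits and local constraints. For a linear function $E=\sum_ic_iu_i$, the polynomial $Q$ can be chosen linear.*

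*Proof.* Put $\Lambda=1+\max|c_{ij}|$, $\Gamma=nn'\Lambda$ and $w_{ij}=e^{\Lambda+c_{ij}u_iv_j}>1$. Ordering the index pairs lexicographically gives

$$e^{\Gamma+E}-1=\prod_{i,j}w_{ij}-1=\sum_{m,m'}(w_{mm'}-1)\prod_{(i,j)<(m,m')}w_{ij}.\tag{7}$$

Every summand is positive. Its logarithm is

$$d_{mm'}+d'_{mm'}u_mv_{m'}+\sum_{i<m}\sum_jc_{ij}u_iv_j+\sum_{j<m'}c_{mj}u_mv_j,\tag{8}$$

with the constants

$$d_{mm'}=\big[(m-1)n'+m'-1\big]\Lambda+\ln(e^\Lambda-1),\qquad d'_{mm'}=\ln\frac{e^{\Lambda+c_{mm'}}-1}{e^\Lambda-1}.$$

To encode $m$, introduce witness bits $\alpha_i,\delta_i$ and the local constraints

$$\delta_i=\alpha_{i-1}-\alpha_i\quad(1\le i\le n),\qquad\alpha_0=1,\quad\alpha_n=0.\tag{9}$$

These have exactly one solution for each $m\in\{1,\dots,n\}$, namely $\alpha_i=\mathbf 1[i<m]$ and $\delta_i=\mathbf 1[i=m]$. Encode $m'$ by bits $\alpha'_j,\delta'_j$ in the same way.

Let $[\![f]\!]$ denote a further witness bit that is locally constrained to equal $f$. On the solutions of the constraints, expression (8) equals

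$$Q=\sum_{i,j}\Big(d_{ij}\,\delta_i\delta'_j+d'_{ij}\,[\![\delta_iu_i]\!]\,[\![\delta'_jv_j]\!]+c_{ij}\,[\![\alpha_iu_i]\!]\,[\![v_j]\!]+c_{ij}\,[\![\delta_iu_i]\!]\,[\![\alpha'_jv_j]\!]\Big).\tag{10}$$

This is a quadratic polynomial in $O(n+n')$ witness bits, so Eq. (7) is a network.

For linear $E$, take $n'=1$ and $v_1=1$. All bits with index $j$ are then constants, and $Q$ is linear. ∎

*Proof of Theorem 1.* Let $u$ list the inputs and gate values. Since $u_i^2=u_i$, we have $E=\sum_{i,j}c_{ij}u_iu_j$ up to a constant. Apply Lemma 4 with $v=u$. Then declare the gate values to be witness bits, with one local constraint per gate. These constraints have a unique solution for each $x$. Thus $\Phi=e^{\Gamma+E}-1$ is a network on $x$ with $O(n)$ witness bits and local constraints. By Lemma 3, $e^{E}=e^{-\Gamma}(1+\Phi)$ has cost $O(n)$.

For the Hamiltonian (1), take as gates all monomials of degree $2,\dots,\lceil k/2\rceil$, as in Ref. [9]. Each is the AND of a smaller monomial and an input. Every nonconstant monomial of degree at most $k$ is a product of at most two inputs or gates. Hence $E=-\beta H^P$ is quadratic in $n=O(N^{\lceil k/2\rceil})$ inputs and gates. ∎

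### D. Ground-state preservation

By Eq. (2), the partition function and all correlations of the base spins are those of $H^P$. Bounding the sum in Eq. (2) by its largest term also gives

$$H^P(x)\le\min_yH^Q(x,y)\le H^P(x)+\frac{N_e\ln2}{\beta}.\tag{11}$$

The number $N_e$ in our constructions does not depend on $\beta$. For integer-valued $H^P$ and $\beta>N_e\ln2$, every ground state of $H^Q$ therefore restricts to a ground state of $H^P$.

Exactness does not require exponentially large couplings. The coefficients of $\beta H^Q$ in Theorems 1, 2 and 4 are bounded by a polynomial in $N+N_e$ and $1+\beta\max|L_A|$ (Appendix F).

## IV. Sharing of the extra variables at third order

At third order, exactness adds only a lower-order term to the worst-case count of Rosenberg's substitution.

**Theorem 2.** *Let $k=3$, and let $\mathcal G$ be a graph on the base spins such that every triple $A$ with $L_A\neq0$ contains an edge. At every $\beta>0$ there is an exact quadratization with*

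$$N_e\le|\mathcal G|+O(N^{3/2}),$$

*where $|\mathcal G|$ is the number of edges. In particular, $N_e\le N^2/4+O(N^{3/2})$ for all real couplings.*

The last statement follows by splitting the spins into two halves and joining all pairs within each half [8]. To obtain the coefficient one in front of $|\mathcal G|$, we need constraints that test many bits together.

### A. Constraints on many spins

**Lemma 5.** *Let $T$ be a positive function on $\{0,\dots,D-1\}$, and let $\ell_1,\dots,\ell_n$ be affine forms in the bits with values in this set. Then*

$$\operatorname{cost}\Big(\prod_{a=1}^nT(\ell_a)\Big)=O\big((n+D)\log^2(n+D)\big).$$

The proof, in Appendix B, stores each $\ell_a$ in binary and uses one shared correction table for all $n$ factors.

Lemma 5 already helps for sparse formulas with long clauses. Take $\ell_a$ to be the number of true literals in clause $a$, with $T(0)=e^{-\beta}$ and $T=1$ otherwise. Treating the clauses in batches of $k$ shows that $M$ clauses of length $k$ cost $O((M+k)\log^2k)$ extra spins, with a constant independent of $k$. The exact construction of Ref. [5] needs of order $k$ spins even for a single $k$-spin product.

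A *wide constraint of range $R$* is an inequality $\ell\ge0$, where $\ell$ is an integer-valued affine form with $|\ell|\le R$ on all configurations.

**Lemma 6.** *If a network has $p$ witness bits, $S$ local constraints and $S'$ wide constraints of range $R$, then*

$$\operatorname{cost}(1+\Phi)\le p+O\big(S+(S'+R)\log^2(S'+R)\big).$$

*Proof.* Repeat the proof of Lemma 3. The factor in Eq. (4) that belongs to a wide constraint $\ell_t\ge0$ is a positive function of the single form $4(\ell_t+R)+2\tau_{t-1}+\tau_t$. This function is the same for all $t$. Apply Lemma 5 with $D=8R+4$. ∎

### B. Proof of Theorem 2

Attach a bit $y_{ij}$ to each edge of $\mathcal G$. For any bits $x'$, the equations $y_{ij}=x'_ix'_j$ are equivalent to $2N$ wide constraints of range $2N$:

$$\sum_{j\sim i}y_{ij}\le Nx'_i,\qquad\sum_{j\sim i}(x'_j-y_{ij})\le N(1-x'_i)\qquad(1\le i\le N).\tag{12}$$

The products clearly satisfy these inequalities. Conversely, the first family forces $y_{ij}=0$ unless $x'_i=x'_j=1$. All terms $x'_j-y_{ij}$ are then nonnegative, and the second family makes them vanish when $x'_i=1$. Aggregated inequalities of this kind go back to Glover and Woolsey [14].

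Terms of order at most two remain as couplings between base spins. Let $E(x)=\sum_{i<j<l}c_{ijl}x_ix_jx_l$ be the cubic part of $-\beta H^P$. Let $x^{<l}$ be $x$ with entries $l,\dots,N$ set to zero, and put

$$E_l(x)=E(x^{<l+1})-E(x^{<l})=x_l\sum_{i<j<l}c_{ijl}x_ix_j .$$

For any $\Gamma$, telescoping gives

$$e^{N\Gamma+E(x)}-1=\sum_{l=1}^Ne^{(l-1)\Gamma+E(x^{<l})}\,\big(e^{\Gamma+E_l(x)}-1\big).\tag{13}$$

We write the right side as a network, encoding $l$ by bits $\alpha_i,\delta_i$ as in Eq. (9).

*First factor.* Introduce $x'_i=[\![\alpha_ix_i]\!]$, so that $x'=x^{<l}$, and impose Eq. (12). We have $(l-1)\Gamma=\Gamma\sum_i\alpha_i$. Each monomial of $E(x^{<l})$ is the product of one bit $y$ and one bit $x'$. The exponent is therefore quadratic in witness bits.

*Second factor.* Put $r=\lceil\sqrt N\rceil$ and label the indices $l$ by distinct pairs $(\mu(l),\nu(l))\in\{1,\dots,r\}^2$. From $\delta$ and $x$, a circuit with $O(N^{3/2})$ gates computes the bits

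$$u_{\mu i}=\mathbf 1[\mu=\mu(l)]\,x_lx_i,\qquad v_{\nu j}=\mathbf 1[\nu=\nu(l)]\,x_j .$$

We take its gate values as witness bits. Set $c_{\mu i,\nu j}=c_{ijl'}$ if $(\mu,\nu)$ labels an index $l'$ with $i<j<l'$, and set it to zero otherwise. Then

$$E_l(x)=\sum_{\mu,i,\nu,j}c_{\mu i,\nu j}\,u_{\mu i}v_{\nu j},$$

with coefficients that depend on neither $l$ nor $x$. Lemma 4 with $n=n'=rN$ supplies $\Gamma$ and a network of size $O(N^{3/2})$ for the second factor.

Altogether, Eq. (13) is a network with $|\mathcal G|+O(N^{3/2})$ witness bits, $O(N^{3/2})$ local constraints, and $2N$ wide constraints of range $2N$. Lemma 6 completes the proof. ∎

## V. Conditionally independent extra spins

Conditional independence, as in Ref. [3], allows the extra spins to be updated in parallel or summed in closed form. The count can be lowered within this class as well.

**Theorem 3.** *The following hold at every $\beta>0$, with conditionally independent extra spins.*

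*(a) Any real function of an affine form with values in $\{0,\dots,R\}$ has an exact quadratization with $\lfloor R/2\rfloor$ extra spins. In particular, a $k$-SAT clause or a product of $k$ spins needs at most $\lfloor k/2\rfloor$.*

*(b) If the couplings of order $k$ in Eq. (1) are integers with $|L_A|<2^b$, then $O(bN^k/\log N)$ extra spins suffice.*

Part (a) recovers the single spin per clause of Ref. [3] at $k=3$ and extends it to all orders. Its zero-temperature counterparts appear in Refs. [15, 16]. Part (b) shows that dense $k$-SAT formulas need a vanishing number of extra spins per clause. The proofs are in Appendices C and D.

## VI. Cost of computation

### A. Computing the couplings

The number $Z_0$ in Eq. (6) is in general the partition function of a dense Ising system, and we do not know how to evaluate it efficiently. Theorems 1 and 2 are therefore existence statements as far as this one number is concerned. If $Q$ is linear, however, $Z_0$ is a product over single bits. For integer couplings we can always arrange this.

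**Theorem 4.** *Suppose the $L_A$ are integers with $|L_A|<2^b$. At every $\beta>0$ there is an exact quadratization with*

$$N_e=O\big(N^{\lceil k/2\rceil}+bN^{k/2}\log^2(bN)\big),$$

*and for $k=3$ with $N_e\le N^2/4+O\big(bN^{3/2}\log^2(bN)\big)$. Its coefficients are obtained by a number of arithmetic operations, exponentials, logarithms and scalar root searches that is polynomial in $N$ and $b$.*

For a $k$-SAT formula without repeated clauses, $b=O(\log N)$.

*Proof.* Write each monomial of degree at least three as $x_Ax_B$ with $|A|\le\lceil k/2\rceil$ and $|B|\le\lfloor k/2\rfloor$. Expand the modulus of its coefficient in binary. Collect the terms with the same $B$, the same binary digit and the same sign. Cut each collection into groups of at most $R=\lceil N^{k/2}\rceil$ terms. Up to a quadratic polynomial, this gives

$$H^P=\sum_{g=1}^n\pm2^{j_g}\,x_{B_g}\,\ell_g,\qquad n=O\big(bN^{\lfloor k/2\rfloor}+bN^k/R\big)=O(bN^{k/2}),$$

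where each $\ell_g$ is a sum of at most $R$ monomials $x_A$.

Introduce three kinds of witness bits:

- the monomials of degree $2,\dots,\lceil k/2\rceil$, fixed by local constraints;
- the binary digits of each $\ell_g$, fixed by two wide constraints of range $O(R)$;
- the products of these digits with $x_{B_g}$, fixed by local constraints.

All of them are determined by $x$, and the displayed sum is linear in the $O(n\log R)$ bits of the third kind. The linear case of Lemma 4 gives a network with linear $Q$, and Lemma 6 gives the count.

For $k=3$, choose each $A$ to be an edge of $\mathcal G$. Keep only these pair monomials, and fix them by Eq. (12) with $x'=x$. Each then contributes exactly one spin.

Every sum $Z_0$ that occurs, including the one inside Lemma 5, has linear $Q$ and factorizes. The remaining computations are the linear system and the sorting networks of Appendix B and the root searches of Appendix A. ∎

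### B. How many extra spins are necessary

Put $K=\binom Nk$. Part (a) below is the usual parameter count (compare Ref. [9]). Part (b) shows that nearly the same bounds hold for unweighted formulas. Both are proved in Appendix E.

**Theorem 5.** *Fix $\beta>0$.*

*(a) For Lebesgue-almost every choice of the couplings of order $k$, every exact quadratization has $N_e\ge\sqrt{2K}-N-1$. With conditionally independent extra spins, $N_e\ge K/(N+1)$.*

*(b) Among the $2^K$ formulas whose clauses consist of $k$ negated variables, all but a fraction $2^{-K/2}$ require $N_e=\Omega(N^{k/2}/\sqrt{\log N})$. With conditionally independent extra spins, they require $N_e=\Omega(N^{k-1}/\log N)$.*

For even $k$, the worst-case number of extra spins is thus $\Theta(N^{k/2})$, and Theorem 4 is optimal for $k$-SAT up to logarithmic factors. For every $k\ge4$, Theorem 1 uses polynomially fewer spins than any conditionally independent scheme can in the worst case. Table I summarizes the counts.

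| Method | Exact | Order 3 | Order $k$ |
|---|---|---|---|
| One gadget per term [3, 4] | yes | $\sim N^3/6$ | $\Theta(N^k)$ |
| Shared products [8, 9] | no | $\sim N^2/4$ | $O(N^{\lceil k/2\rceil})$ |
| Theorems 1 and 2 | yes | $N^2/4+O(N^{3/2})$ | $O(N^{\lceil k/2\rceil})$ |
| Theorem 3 (conditionally independent, bounded integer couplings) | yes | $O(N^3/\log N)$ | $O(N^k/\log N)$ |
| Lower bound | yes | $\Omega(N^{3/2})$ | $\Omega(N^{k/2})$ |
| Lower bound, conditionally independent | yes | $\Omega(N^2)$ | $\Omega(N^{k-1})$ |

*Table I. Worst-case number of extra spins. The lower bounds refer to real couplings.*

## VII. Conclusion

Preserving the free energy exactly does not require an extra spin for every interaction. The worst-case counts previously reached by giving up exactness can be reached with it, at every order and with finite real couplings. At even order the resulting count is optimal up to a constant, and at third order even the leading coefficient $1/4$ carries over.

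The gain is asymptotic, and our constants are large. For sparse 3-SAT near the satisfiability threshold, one spin per clause [3] remains the better choice. The chain of Lemma 2 is strongly coupled, and we expect it to relax slowly under single-spin updates.

Three questions remain open. For odd $k$, a factor $\sqrt N$ separates the upper and lower bounds. For conditionally independent spins, the exact count lies between $N^{k-1}$ and $N^k$. Finally, it would be useful to combine the small number of spins obtained here with fast dynamics.

## Appendices

### A. Functions of few spins (Lemma 1)

Expand $\ln F$ in monomials. Let $x_A$ be a monomial of maximal degree $d\ge3$, with coefficient $f$. If $f\ge0$, consider

$$\varphi_t(x)=\ln\Big(1+\exp\Big[t-2t\sum_{i\in A}(1-x_i)\Big]\Big).$$

The function $e^{\varphi_t}$ is the result of summing over one extra spin. It involves only the bits in $A$, and the coefficient of $x_A$ in $\varphi_t$ is

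$$g(t)=\sum_{j=0}^d(-1)^j\binom dj\ln\big(1+e^{t(1-2j)}\big).$$

We have $g(0)=0$ and $g(t)\ge t-2^d\ln2$ for $t\ge0$. Hence $g(t)=f$ for some $t\in[0,f+2^d\ln2]$. If $f<0$, solve $g(t)=|f|$ and replace one $x_i$ by $1-x_i$, which reverses the sign.

Subtracting $\varphi_t$ from $\ln F$ removes $x_A$ and otherwise changes only monomials on proper subsets of $A$. After at most $2^r$ such steps, a quadratic polynomial remains. ∎

### B. Functions of linear forms (Lemma 5)

Repeat a value of $T$ until $D$ is a power of two. Put $\kappa=\max T/\min T$ and $q=1/(10\kappa)$. Define the $D\times D$ matrix $\Theta_{uv}=q^{(u-v)^2}$. In the maximum row-sum norm,

$$\|\Theta-I\|\le\frac{2q}{1-q}\le\frac2{9\kappa}.$$

The Neumann series shows that $G=\Theta^{-1}T$ exists and satisfies

$$\|G-T\|_\infty\le\frac{2}{7\kappa}\max T=\frac27\min T .$$

Hence $G$ is strictly positive, and

$$\prod_aT(\ell_a)=\sum_{v_1,\dots,v_n=0}^{D-1}q^{\sum_a(\ell_a-v_a)^2}\prod_aG(v_a).\tag{14}$$

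Store each $v_a$ in $\log_2D$ bits. The first factor in the sum is then the exponential of a quadratic polynomial. The second equals $\exp\big(\sum_un_u\ln G(u)\big)$, where $n_u$ is the number of indices $a$ with $v_a=u$.

We compute the $n_u$ by sorting. Ajtai, Komlós and Szemerédi [17] give an explicit network of $O(m\log m)$ comparators that sorts $m$ numbers. Take $m=n+D$ and sort the numbers $2v_a$ together with the markers $2u+1$ for $0\le u<D$. Marker $2u+1$ lands at position

$$P_u=u+1+\#\{a:v_a\le u\}.$$

Replace each odd entry by its position and each even entry by $m+1$, and sort again. The first $D$ outputs are $P_0<\dots<P_{D-1}$. With $P_{-1}=0$, we have $n_u=P_u-P_{u-1}-1$.

Each comparator needs $O(\log m)$ gates. Therefore $\sum_un_u\ln G(u)$ is an affine function of the gate values of a circuit of size $O(m\log^2m)$. By Theorem 1, with the linear case of Lemma 4, the second factor costs $O(m\log^2m)$. The sum in Eq. (14) adds $n\log_2D$ spins. ∎

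### C. Proof of Theorem 3(a)

We make a piecewise linear representation exact by a fixed-point argument, a device also used in Ref. [13].

Let $g(\ell)$ be the desired logarithm of the weight. Put $n=\lfloor R/2\rfloor$ and extend $g$ arbitrarily to $\{0,\dots,2n+1\}$. Consider functions $f$ on this set with $\|f-g\|_\infty\le1$.

For $0\le j\le n$, let $\lambda_j(u)$ be the affine function that agrees with $f(u)+\gamma u^2$ at $u=2j$ and $u=2j+1$. For $1\le j\le n$, put $\Delta_j=\lambda_j-\lambda_{j-1}$. Then

$$\Delta_j(u)=\gamma(4u-8j+2)+\text{a term bounded independently of }\gamma\text{ and }f .$$

For large $\gamma$ it follows that $\Delta_j(u)\ge\gamma$ when $u\ge2j$, and $\Delta_j(u)\le-\gamma$ when $u<2j$. Consequently

$$\lambda_0(u)+\sum_j\max\{0,\Delta_j(u)\}=\lambda_{\lfloor u/2\rfloor}(u)=f(u)+\gamma u^2 .$$

Define

$$\Psi f(u)=\lambda_0(u)-\gamma u^2+\sum_{j=1}^n\ln\big(1+e^{\Delta_j(u)}\big).$$

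For large $\gamma$ we have $\|\Psi f-f\|_\infty\le ne^{-\gamma}\le1$. The continuous map $f\mapsto g+f-\Psi f$ thus sends the cube $\|f-g\|_\infty\le1$ into itself. By Brouwer's theorem it has a fixed point, at which $\Psi f=g$.

Substituting $u=\ell(x)$, each logarithm in $\Psi f$ is the sum over one conditionally independent spin, and the other terms are quadratic. A clause is a function of its number of true literals, and a spin product is a function of $\sum_ix_i$. Both have $R=k$. ∎

### D. Proof of Theorem 3(b)

We group the terms by their coupling pattern, as in the method of Ref. [18]. Terms of order below $k$ cost $O(N^{k-1})$ by Lemma 1. After splitting the couplings by binary digit and sign, it suffices to treat $L_A\in\{0,\theta\}$ with $O(N^k/\log N)$ spins.

Write $A=A_0\cup\{j,l\}$, where $j<l$ are the two largest elements. Cut the indices into blocks of length at most $h=\lceil\frac12\log_2N\rceil$. Fix $A_0$ and a block $J$. Classify each $l$ by the set

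$$P=\{j\in J:\ \max A_0<j<l,\ L_{A_0\cup\{j,l\}}\neq0\}.$$

This gives at most $2^h\le2\sqrt N$ disjoint classes $C_P$. With $U_P=\sum_{j\in P}x_j$ and $V_P=\sum_{l\in C_P}x_l$, the terms belonging to $(A_0,J)$ sum to

$$\theta\sum_Px_{A_0}U_PV_P=\frac\theta4\sum_Px_{A_0}\big[(U_P+V_P)^2-(U_P-V_P)^2\big].$$

The form $(k-1)(U_P\pm V_P)+\sum_{i\in A_0}x_i$ determines both $U_P\pm V_P$ and $x_{A_0}$, through its quotient and remainder modulo $k-1$. Its values lie in an integer interval of length $O(h+|C_P|)$. By part (a), the pair $(A_0,J)$ costs $O(h2^h+N)=O(N)$ spins. There are $O(N^{k-1}/\log N)$ such pairs. ∎

### E. Lower bounds (Theorem 5)

(a) With $n=N+N_e$, the polynomial $H^Q$ has $n(n+1)/2$ nonconstant coefficients. The $K$ couplings of order $k$ determined by Eq. (2) are smooth functions of them. If $n(n+1)/2<K$, the image of this map has measure zero, which gives the first bound.

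With conditionally independent spins, the logarithm of the sum in Eq. (2) is a quadratic polynomial plus $N_e$ terms of the form $\ln(1+e^{\text{affine}})$. Its coefficients of order $k$ depend on only $N_e(N+1)$ parameters, which gives the second bound.

(b) We use the zero-pattern argument of Rónyai, Babai and Ganapathy [19]. The formulas correspond to $H^P=\sum_{|A|=k}L_Ax_A$ with $L\in\{0,1\}^K$.

Fix $N_e$. Representations with fewer spins can be padded with uncoupled ones. Let $t_1,\dots,t_P$ be the exponentials of the allowed coefficients of $-\beta H^Q$. For each $x$, the sum in Eq. (2) is a multilinear polynomial $Z_x(t)$. Put $p_A=Z_{\mathbf 1_A}-1$, where $\mathbf 1_A$ is the indicator vector of $A$.

For each representable $L$, choose parameters $t^L$ that represent it. Then $p_A(t^L)=0$ exactly when $L_A=0$. The polynomial $g_L=\prod_{A:L_A=1}p_A$ is therefore nonzero at $t^{L'}$ exactly when $L\le L'$ entrywise.

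These polynomials are linearly independent. Indeed, given a nontrivial relation, evaluate it at $t^L$ for a minimal $L$ with nonzero coefficient. Only the term $g_L$ survives, a contradiction.

Each $g_L$ has degree at most $K$ in each variable, so at most $(K+1)^P$ formulas are representable. This number is at most $2^{K/2}$ whenever $P\le K/(2\log_2(K+1))$. Finally, $P=O((N+N_e)^2)$ in general, and $P=O(N^2+NN_e)$ for conditionally independent spins. ∎

### F. Size of the couplings

Each step enlarges the coefficients at most polynomially.

- In Lemma 1 with $r\le5$, the coefficients are $O(1+\max|\ln F|)$.
- In Lemma 2, $|\ln W_\chi|=O(S+|\ln\epsilon|)$.
- In Lemma 3, $|\ln\epsilon|$ is at most $p\ln2$ plus the sum of the absolute coefficients of $Q$.
- In Lemma 4, $|d_{ij}|=O(nn'\Lambda)$ and $|d'_{ij}|\le2\Lambda$.
- In Lemma 5, $\ln(1/q)$ and $|\ln G|$ are $O(1+\max|\ln T|)$. They are multiplied by integers that are polynomial in $n$, $D$ and the number of bits.

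The constructions nest these steps to a bounded depth. This proves the bound stated in Sec. III D.
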